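\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*),noitemsep}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\E{\mathbb E}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\F{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\bH{\mathbf H}
\newcommand\bV{\mathbf V}
\newcommand\se{\mathsf s}
\newcommand\we{\mathsf w}
\newcommand\ee{\mathsf e}
\newcommand\dd{\,\mathrm d}
\newcommand\Var{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}
\title{Sharp weak convergence rates for stochastic evolution equations and applications to stochastic wave equations with non-affine noise}
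\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that noise discretizations of semilinear stochastic evolution equations converge weakly with exactly twice the strong order, for arbitrary semigroups and multiplicative noise. The noise coefficient need not be differentiable if its covariance is regular. For the stochastic wave equation with space-time white noise and nonlinear coefficients, we prove that the full discretization with time step $h$, $N$ spatial modes and $n$ noise modes has weak error of exact order $h+1/N+1/n$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the weak error caused by truncating the noise of a semilinear stochastic evolution equation, alone or together with a discretization in space and time. Harms and M\"uller \cite[Theorem~1.1]{HM} bounded the truncation error by the tail of the noise covariance when both coefficients are of class $C^2_b$, and showed that the bound is sharp for additive noise without drift. Theorem~\ref{thm:main} improves their result in two respects:
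\begin{enumerate}[label=\alph*)]
\item the noise coefficient $B$ may be merely Lipschitz, provided that the covariance $BB^*$ has bounded second differences, and no invariant subspace is needed;
\item the comparison between weak and strong errors becomes two-sided, for every equation in the class.
\end{enumerate}

Our motivation is the stochastic wave equation
\begin{equation}\label{eq:wave}
\partial_t^2u=\partial_y^2u+f(u)+b(u)\dot W,\qquad u(t,0)=u(t,1)=0,
\end{equation}
with space-time white noise. Its noise coefficient is of class $C^2_b$ on the natural state space only if $b$ is affine. For other $b$ the weak rates in time, space and noise are listed as open in \cite[Table~1]{HM}. Theorem~\ref{thm:wave} settles all three. It requires only that $f$ and $b$ have bounded Lipschitz derivatives, loses neither an $\epsilon$ nor a logarithm, imposes no relation between the discretization parameters, and comes with matching lower bounds (see Table~\ref{tab:rates}).

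The proofs have three steps. First, we bound second differences of the transition operators by following the midpoint of two solutions. Second, we replace one time step at a time, as in Lindeberg's method, and compare the two resulting Gaussian laws by adding small independent Gaussian vectors until they agree. Third, for the wave equation we shift time by half a step, as in the classical conjugacy of Lie and Strang splittings. The first-order error terms then combine into second differences, which can be summed by parts.

For \eqref{eq:wave} with additive noise, weak rates go back to, among others, \cite{KLL,KLP}. For affine $b$ the rate $1-\epsilon$ was proved in space in \cite{JJW}, in the noise in \cite{HM}, and in time, for $C^4_b$ test functions, in \cite{CJL}. The last paper suggests that a Banach space version of its method should cover more general coefficients, and it leaves temporal lower bounds open. Spatial lower bounds for additive noise are given in \cite{JJW2}. Recently, Cui, Jin, Liu and Sheng \cite{CJLS} obtained a temporal weak error expansion for nonlinear coefficients and trace class noise, where the strong order is already one, together with a lower bound in an example with additive noise. Non-affine white noise has been treated for parabolic equations in \cite{HJK,BD}, and our use of an $L^4$ norm follows the idea of \cite{HJK}. Independence of the discarded modes was exploited for additive noise in \cite{BHS}. That regularity of $BB^*$ can replace regularity of $B$ goes back to Ole\u\i nik in finite dimensions \cite[Section~3.2]{SV}; see \cite{HP} for dimension-free bounds for certain square-root diffusions.

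\begin{table}[h]
\centering
\begin{tabular}{lccc}\toprule
 & time & space & noise\\\midrule
affine $b$, previously & $1-\epsilon$ \cite{CJL} & $1-\epsilon$ \cite{JJW} & $1-\epsilon$ \cite{HM}\\
non-affine $b$, previously & open & open & open\\
both cases, Theorem~\ref{thm:wave} & $1$ & $1$ & $1$\\\bottomrule
\end{tabular}
\caption{Weak rates for equation \eqref{eq:wave}.}\label{tab:rates}
\end{table}

\subsection{Notation}

Hilbert spaces are real and separable. $L_1$ and $L_2$ denote trace class and Hilbert--Schmidt operators, and $\|\cdot\|_{L^p}$ always refers to $L^p(\Omega)$. For a map $\Phi$ between normed spaces let
\[
\delta_z^2\Phi(x)=\Phi(x+z)+\Phi(x-z)-2\Phi(x),\qquad [\Phi]_2=\sup_{x,\,z\ne0}\|\delta^2_z\Phi(x)\|/\|z\|^2 .
\]
Thus $[\Phi]_2<\infty$ if $\Phi$ has a Lipschitz derivative. For a bilinear product,
\begin{equation}\label{eq:product}
\delta^2_z(\Phi\Psi)(x)=\delta_z^2\Phi(x)\Psi(x)+\Phi(x)\delta_z^2\Psi(x)+\sum_\pm\big(\Phi(x\pm z)-\Phi(x)\big)\big(\Psi(x\pm z)-\Psi(x)\big).
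\end{equation}
For $q\ge0$ and real-valued $\phi$, let $\|\phi\|_{(q)}$ be the least $L$ such that for all $x,z$,
\[
|\phi(x+z)-\phi(x)|\le L(1+\|x\|+\|z\|)^q\|z\|,\qquad|\delta_z^2\phi(x)|\le L(1+\|x\|+\|z\|)^q\|z\|^2 .
\]
Weak errors are measured by $d_q(X,Y)=\sup\{|\E\phi(X)-\E\phi(Y)|:\|\phi\|_{(q)}\le1\}$, which increases with $q$. Note that $\|\phi\|_{(0)}\le\|\phi\|_{C^2_b}$. The constants $c,C\in(0,\infty)$ may change from line to line and never depend on discretization parameters.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $T\in(0,\infty)$, let $H$ and $U$ be Hilbert spaces, let $W$ be a cylindrical Wiener process on $U$ with respect to a filtration $(\F_t)$, let $S$ be a strongly continuous semigroup on $H$, let $F\colon H\to H$ and $B\colon H\to L_2(U;H)$ be Lipschitz, let $[F]_2<\infty$, and assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $[B]_2<\infty$,
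\item the map $BB^*\colon H\to L_1(H)$ satisfies $[BB^*]_2<\infty$.
\end{enumerate}
Let $\xi\in L^2(\Omega;H)$ be $\F_0$-measurable, let $(e_k)_{k\in\N}$ be an orthonormal basis of $U$, let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, let $P_\infty=\mathrm{Id}$ and $Q_n=\mathrm{Id}-P_n$, let $X^n$ solve
\[
X^n_t=S_t\xi+\int_0^tS_{t-s}F(X^n_s)\dd s+\int_0^tS_{t-s}B(X^n_s)P_n\dd W_s,
\]
let $X=X^\infty$, and let
\[
\se_n=\sup_{t\le T}\E\|X_t-X^n_t\|^2,\qquad\we_n=\sup_{t\le T}d_0(X_t,X^n_t),\qquad\varepsilon_n=\sum_{k>n}\int_0^T\E\|B(X_t)e_k\|^2\dd t .
\]
Then the following statements hold for all $n\in\N$.
\begin{enumerate}
\item $\se_n+\we_n\le C\varepsilon_n$.
\item If $\xi\in L^p(\Omega;H)$ for some $p>3$, and $\eta=1/(p-2)$, then $c\,\se_n^{1+\eta}\le\we_n\le C\se_n^{1-\eta}$.
\item If $\|S_tx\|\ge c\|x\|$ for all $t\le T$ and $x\in H$, then $\varepsilon_n\le C\se_n$.
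\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tilde\varepsilon_n=\int_0^T\E\|B(X^n_t)Q_n\|_{L_2}^2\dd t$. As $B$ is Lipschitz, $\tilde\varepsilon_n\le2\varepsilon_n+C\se_n$ and $\varepsilon_n\le2\tilde\varepsilon_n+C\se_n$. Hence (iii) and the bound on $\se_n$ follow from Lemma~\ref{lem:apriori}(iii). Proposition~\ref{prop:upper}(i) with $\tilde B=BP_n$ gives $\we_n\le C\tilde\varepsilon_n$, because $\|BQ_nB^*\|_{L_1}=\|BQ_n\|_{L_2}^2$. This proves (i). By Propositions~\ref{prop:upper}(ii) and~\ref{prop:lower}, for all $R\ge1$,
\[
\we_n\le C(R\se_n+R^{3-p}),\qquad\se_n\le C(R\we_n+R^{2-p}).
\]
As $(\se_n)$ is bounded, we may take $R=A\se_n^{-\eta}$ with a large constant $A$. This proves (ii), the case $\se_n=0$ being trivial.
\end{proof}

Statement (i) contains \cite[Theorem~1.1]{HM}. Indeed, the assumptions made there imply (a) and $\sup_t\E\|X_t\|_V^2<\infty$ for an invariant subspace $V$, so that
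\[
\varepsilon_n\le C\sup_{x\in V}\frac{\sum_{k>n}\|B(x)e_k\|^2}{1+\|x\|_V^2}.
\]
If $\xi$ has all moments, (ii) says that the weak order is exactly twice the strong order. Statement (iii) applies to all groups, in particular to the wave, Schr\"odinger and linearized Korteweg--de Vries equations of \cite{HM}.

To state the second result, let $U=L^2(0,1)$, $e_k=\sqrt2\sin(k\pi\,\cdot)$ and $\Lambda e_k=k\pi e_k$. Let $\bH=L^2\times H^{-1}$ with $\|(u,v)\|^2=\|u\|_U^2+\|\Lambda^{-1}v\|_U^2$, and let $\bV=H^1_0\times L^2$. The projections $P_N,Q_N$ act componentwise on $\bH$. Equation \eqref{eq:wave} corresponds to $Jg=(0,g)$ and
\begin{gather*}
S_t(u,v)=\big(\cos(t\Lambda)u+\Lambda^{-1}\sin(t\Lambda)v,\ -\Lambda\sin(t\Lambda)u+\cos(t\Lambda)v\big),\\
F(u,v)=Jf(u),\qquad B(u,v)e=J(b(u)e).
\end{gather*}

\begin{theorem}\label{thm:wave}
Let $f,b\in C^1(\R)$ have bounded Lipschitz derivatives, let $\xi\in L^4(\Omega;\bV)$ be $\F_0$-measurable, and let $X=(u,\partial_tu)$ be the mild solution of \eqref{eq:wave} with $X_0=\xi$. For $M\in\N$ and $N,n\in\N\cup\{\infty\}$ let $h=T/M$, $t_m=mh$, $Y_0=P_N\xi$,
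\[
Y_{m+1}=S_hP_N\big(Y_m+hF(Y_m)+B(Y_m)P_n(W_{t_{m+1}}-W_{t_m})\big),
\]
and $\ee_q=\max_{m\le M}d_q(X_{t_m},Y_m)$. Then the following statements hold.
\begin{enumerate}
\item If $q\ge0$ and $\xi\in L^{4+2q}(\Omega;\bV)$, then $\ee_q\le C(h+1/N+1/n)$.
\item If $\kappa:=\int_0^T\E\|b(u_t)\|_U^2\dd t>0$, then $\ee_0\ge c(1/N+1/n)$. Moreover, there is $M_0$ such that for all $M\ge M_0$ and all $N,n$,
\[
\ee_1\ge c(h+1/N+1/n).
\]
If in addition $\xi\in L^p(\Omega;\bH)$ with $p\geq4$, then $\ee_0\ge c\,h^{1+1/(p-2)}$ for $M\ge M_0$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:wave}. For $\xi\in L^6(\Omega;\bV)$ and non-vanishing noise the theorem yields $\ee_1\asymp h+1/N+1/n$. This includes the hyperbolic Anderson model and answers, for the criterion $\ee_1$, the question about temporal lower bounds in \cite{CJL}. For $\ee_0$ our temporal lower bound is sharp only up to the stated loss in the exponent. Letting $h\to0$ with Lemma~\ref{lem:apriori}(ii) gives the $d_0$ bounds for the time-continuous discretizations in space and noise.

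\subsection{Convergence rate and regularity of the covariance}

The first example shows that (b) covers equations which (a) excludes. The second shows that the two conditions cannot both be dropped.

\begin{example}
For the wave equation, $\|J\delta_y\|^2=y(1-y)$, where $\delta_y$ is the Dirac mass, and
\[
BB^*(u,v)=\int_0^1b(u(y))^2\,J\delta_y\otimes J\delta_y\dd y .
\]
Hence (b) holds whenever $b$ is Lipschitz and $b^2$ has a Lipschitz derivative, for instance for $b=\cos$ or $b=|\sin|$. Likewise, $[F]_2\le[f]_2$. On the other hand, let $x=(r,0)$ be constant and $z=(s1_I,0)$ for a short interval $I$ around $1/2$. Then $\|\delta^2_zB(x)\|_{L_2}\asymp|\delta^2_sb(r)|\,|I|^{1/2}$, whereas $\|z\|^2=s^2|I|$. So (a) holds only if $b$ is affine.
\end{example}

\begin{example}
Let $H=U=\ell^2$, $T=1$, $S=\mathrm{Id}$, $F=0$, $\xi=0$ and $\alpha>0$. Let $B(x)e_k=e_k/k$ for $k\ge2$ and $B(x)e_1=(1+\theta(x))e_1$, where $\theta(x)=\sum_{k\ge2}k^{-1/2-\alpha}|x_k|$. Then $B$ is Lipschitz and $\varepsilon_n\asymp1/n$. Given $(W^k)_{k\ge2}$, the first coordinate of $X^n_1$ is centered Gaussian with variance $V_n=\int_0^1(1+\theta(X^n_t))^2\dd t$. We have $V_\infty\ge V_n+2I_n$, where $I_n=\sum_{k>n}k^{-3/2-\alpha}\int_0^1|W^k_t|\dd t$ is independent of $V_n$. Since $\E I_n\asymp\|I_n\|_{L^2}\asymp n^{-1/2-\alpha}$, the test function $\cos x_1$ gives
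\[
\we_n\ge\E e^{-V_n/2}\,\E(1-e^{-I_n})\ge c\,n^{-1/2-\alpha}.
\]
Thus Lipschitz continuity alone yields no weak order better than the strong one.
\end{example}

\subsection{Sharpness of the exponent}

The exponent $1+\eta$ in Theorem~\ref{thm:main}(ii) cannot be lowered. We do not claim optimality of the exponent $1-\eta$; under the hypothesis of (iii) it can be replaced by $1$.

\begin{example}
Let $H=\R^2$, $S=\mathrm{Id}$, $F=0$ and $B(x)e_k=(0,2^k\theta(2^{-k}x_1))$, where $\theta$ is smooth, supported in $(3/4,5/4)$, and $\theta(1)=1$. Then $B\in C^2_b$. Let $\xi=(2^k,0)$ with probability $k^{-2}2^{-kp}$ for $k\in\N$, and $\xi=0$ otherwise. Then $\xi\in L^p$ and $\se_n\asymp n^{-2}2^{n(2-p)}$, whereas $\we_n\le\sup_t\E\|X_t-X^n_t\|\le Cn^{-2}2^{n(1-p)}$.
\end{example}

\section{Error analysis}

This section proves the estimates used in Theorem~\ref{thm:main}. We work with exponential Euler chains, whose steps are conditionally Gaussian, and let the step size tend to zero at the end.

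\subsection{Setting}

Assume the setting of Theorem~\ref{thm:main}. In both cases (a) and (b), by \eqref{eq:product},
\begin{equation}\label{eq:cov}
\|\delta^2_z(BB^*)(x)\|_{L_1}\le C(1+\|x\|)\|z\|^2 .
\end{equation}
For $\tau>0$ let $\Delta W_m=W_{(m+1)\tau}-W_{m\tau}$. A \emph{chain} with $\F_{m\tau}$-measurable square integrable coefficients $F_m,B_m$ is a sequence satisfying
\[
Z_{m+1}=S_\tau(Z_m+\tau F_m+B_m\Delta W_m).
\]
It is the \emph{Euler chain} of $(F,B)$ if $F_m=F(Z_m)$ and $B_m=B(Z_m)$. All indices satisfy $j\tau\le T$. The Burkholder--Davis--Gundy and Minkowski inequalities give, for $p\ge2$,
\begin{equation}\label{eq:bdg}
\|Z_j-S_{j\tau}Z_0\|_{L^p}^2\le C\tau\sum_{m<j}\big(\|F_m\|^2_{L^p}+\|B_m\|_{L^p}^2\big),
\end{equation}
and the analogous estimate holds in continuous time.

\subsection{A priori bounds and strong error}

\begin{lemma}\label{lem:apriori}
For Lipschitz $F$ and $B$ the following statements hold.
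\begin{enumerate}
\item There is a unique mild solution $X$, and it is mean-square continuous. For $p\ge2$, both $X$ and the Euler chain $Y$ started at $\xi$ are bounded in $L^p$ by $C(1+\|\xi\|_{L^p})$ and depend Lipschitz continuously on $\xi\in L^p$. The constants remain the same if $B$ is replaced by $BP_n$.
\item $\max_m\|Y_m-X_{m\tau}\|_{L^2}\to0$ as $\tau\to0$.
\item $\se_n\le C\varepsilon_n$ and $\se_n\asymp\sup_{t\le T}\int_0^t\E\|S_{t-s}B(X^n_s)Q_n\|_{L_2}^2\dd s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is standard; see \cite[Theorem~7.2]{DZ} for existence and uniqueness, and use \eqref{eq:bdg} and Gronwall's lemma for the bounds.

(ii): Let $\lfloor s\rfloor$ be the last grid point not exceeding $s$. By Gronwall's lemma the squared error is at most
\[
C\sum_{\Phi\in\{F,B\}}\int_0^T\E\|\Phi(X_s)-S_{s-\lfloor s\rfloor}\Phi(X_{\lfloor s\rfloor})\|^2\dd s,
\]
which tends to zero by dominated convergence.

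(iii): For the first bound write $B(X)-B(X^n)P_n=B(X)Q_n+(B(X)-B(X^n))P_n$ and apply Gronwall's lemma. For the second claim use
\begin{align*}
X_t-X^n_t&=\int_0^tS_{t-s}B(X^n_s)Q_n\dd W_s+\int_0^tS_{t-s}\big(F(X_s)-F(X^n_s)\big)\dd s\\&\quad+\int_0^tS_{t-s}\big(B(X_s)-B(X_s^n)\big)\dd W_s .
\end{align*}
Gronwall's lemma gives one inequality, and solving for the first integral gives the other.
\end{proof}

\subsection{Comparison of Gaussian laws}

The next lemma allows a stronger norm for the increments, as needed in Section~\ref{sec:wave}.

\begin{lemma}\label{lem:gauss}
Let $q\ge0$, let $\|\cdot\|_*\colon H\to[0,\infty]$ be a lower semicontinuous, possibly infinite norm with $\|\cdot\|\le2\|\cdot\|_*$, write $\|\zeta\|_{4,*}=(\E\|\zeta\|_*^4)^{1/4}$, and let $\psi\colon H\to\R$ satisfy for all $x,z\in H$ that
\begin{equation}\label{eq:class}
|\psi(x+z)-\psi(x)|\le(1+\|x\|+\|z\|)^q\|z\|,\qquad|\delta^2_z\psi(x)|\le(1+\|x\|+\|z\|)^q\|z\|_*^2 .
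\end{equation}
Then the following statements hold with $C$ depending only on $q$.
\begin{enumerate}
\item If $\Gamma,\Xi\in L^{2q+2}(\Omega;H)$ and $\E\Xi=0$, then
\begin{multline*}
|\E\psi(x+\Gamma+\Xi)-\E\psi(x+\Gamma)|\\\le C\big(1+\|x\|+\|\Gamma\|_{L^{2q+2}}+\|\Xi\|_{L^{2q+2}}\big)^q\,\|\Xi\|_{4,*}\big(\|\Xi\|_{4,*}+\|\Gamma\|_{4,*}\big).
\end{multline*}
\item If $\Gamma_0,\Gamma_1,\zeta$ are centered Gaussian with covariances $\Sigma_0,\Sigma_1,\Sigma$, and $-\Sigma\le\Sigma_1-\Sigma_0\le\Sigma$, then
\[
|\E\psi(x+\Gamma_1)-\E\psi(x+\Gamma_0)|\le C\big(1+\|x\|+\|\Gamma_0\|_{L^2}+\|\zeta\|_{4,*}\big)^q\|\zeta\|_{4,*}^2 .
\]
If $q=0$ and $\|\cdot\|_*=\|\cdot\|$, the left-hand side is at most $C\|\Sigma_1-\Sigma_0\|_{L_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $E=\{z:\|z\|_*<\infty\}$, and let $E_0\subset E$ be a finite-dimensional subspace. Mollify $\psi$ on $x+E_0$. By \eqref{eq:class} and polarization, the Hessian of the mollified function at $x'$ is bounded by $C(1+\|x'\|)^q\|y\|_*\|z\|_*$ in directions $y,z\in E_0$. Passing to the limit shows that $\psi$ is $C^1$ on $x+E_0$ and that
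\begin{align*}
|\psi(x+z)-\psi(x)-\psi'(x)z|&\le C(1+\|x\|+\|z\|)^q\|z\|_*^2,\\
|\psi(x+y+z)-\psi(x+y)-\psi(x+z)+\psi(x)|&\le C(1+\|x\|+\|y\|+\|z\|)^q\|y\|_*\|z\|_* .
\end{align*}
The directional derivative $\psi'(x)$ is linear on $E$ and bounded with respect to $\|\cdot\|$, so $\E\psi'(x)\Xi=0$. Now take $y=\Gamma$, $z=\Xi$ and apply H\"older's inequality.

(ii): Let $\zeta'$ be centered Gaussian with covariance $\Sigma+\Sigma_0-\Sigma_1$, which lies between $0$ and $2\Sigma$, and take all vectors independent. Then $\Gamma_1+\zeta'$ and $\Gamma_0+\zeta$ have the same law. By symmetry of $\zeta$ and $\zeta'$,
\[
\E\psi(x+\Gamma_1)-\E\psi(x+\Gamma_0)=\tfrac12\E\,\delta^2_\zeta\psi(x+\Gamma_0)-\tfrac12\E\,\delta^2_{\zeta'}\psi(x+\Gamma_1).
\]
There is an independent centered Gaussian $\zeta''$ such that $\zeta'\pm\zeta''$ both have the law of $\sqrt2\zeta$. Hence $\|\zeta'\|_{4,*}\le\sqrt2\|\zeta\|_{4,*}$. Also, $\E\|\Gamma_1\|^2\le\E\|\Gamma_0\|^2+\E\|\zeta\|^2$. The bound now follows from \eqref{eq:class}, the Cauchy--Schwarz inequality and the equivalence of Gaussian moments. For the last claim take $\Sigma=|\Sigma_1-\Sigma_0|$.
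\end{proof}

\subsection{Uniform bounds on the transition operators}

\begin{lemma}\label{lem:reg}
Let $\|\phi\|_{(0)}\le1$, let $Y^x$ be the Euler chain of $(F,B)$ started at $x$, let $\phi_j(x)=\E\phi(Y^x_j)$, and let $\mathcal N_j(z)=\|S_{j\tau}z\|^2+\tau\sum_{i<j}\|S_{i\tau}z\|^2$. Then, uniformly in $\tau$:
\begin{enumerate}
\item Every chain $Z$ with coefficients $F_m,B_m$ satisfies
\[
|\E\phi(Z_j)-\E\phi_j(Z_0)|\le C\tau\sum_{m<j}\|\phi_{j-m-1}\|_{(0)}\,\E\big[\|F_m-F(Z_m)\|+\|B_mB_m^*-BB^*(Z_m)\|_{L_1}\big].
\]
\item $\|\phi_j\|_{(0)}\le C$.
\item $|\delta^2_z\phi_j(x)|\le C(1+\|x\|+\|z\|)\mathcal N_j(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The difference is the sum over $m<j$ of $\E[\phi_{j-m-1}(Z_{m+1})-\phi_{j-m}(Z_m)]$. Given $\F_{m\tau}$, each summand compares the integrals of $\phi_{j-m-1}$ against two Gaussian laws. Their means differ by $\tau S_\tau(F_m-F(Z_m))$ and their covariances by $\tau S_\tau(B_mB_m^*-BB^*(Z_m))S_\tau^*$. Apply Lemma~\ref{lem:gauss}(ii).

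(ii): The functions $\phi_j$ are uniformly Lipschitz by Lemma~\ref{lem:apriori}(i). Let
\[
Z=\tfrac12(Y^{x+z}+Y^{x-z}),\qquad D=\tfrac12(Y^{x+z}-Y^{x-z}).
\]
By \eqref{eq:bdg} and Gronwall's lemma, $\|D_j\|_{L^4}^2\le C\mathcal N_j(z)\le C\|z\|^2$. Moreover,
\begin{equation}\label{eq:mid}
|\delta^2_z\phi_j(x)|\le\E\|D_j\|^2+2|\E\phi(Z_j)-\phi_j(x)|,
\end{equation}
and $Z$ is a chain started at $x$ with coefficients
\[
F_m=F(Z_m)+\tfrac12\delta^2_{D_m}F(Z_m),\qquad B_m=B(Z_m)+\tfrac12\delta^2_{D_m}B(Z_m).
\]
In case (a), \eqref{eq:bdg} and Gronwall's lemma give $\|Z_j-Y^x_j\|_{L^2}\le C\max_m\|D_m\|_{L^4}^2\le C\|z\|^2$, and (ii) follows from \eqref{eq:mid}. In case (b), put $B'_m=\frac12(B(Z_m+D_m)-B(Z_m-D_m))$ and use the identity
\begin{equation}\label{eq:midcov}
B_mB_m^*-BB^*(Z_m)=\tfrac12\delta^2_{D_m}(BB^*)(Z_m)-B_m'B_m'^*.
\end{equation}
The right-hand side has trace norm at most $C\|D_m\|^2$. Hence (i) and \eqref{eq:mid} give $\|\phi_j\|_{(0)}\le C+C\tau\sum_{i<j}\|\phi_i\|_{(0)}$, and (ii) follows by induction and Gronwall's lemma.

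(iii): In both cases \eqref{eq:cov} bounds the trace norm of \eqref{eq:midcov} by $C(1+\|Z_m\|)\|D_m\|^2$. The expectation of this is at most $C(1+\|x\|+\|z\|)\mathcal N_m(z)$. Now combine (i), (ii), \eqref{eq:mid} and the inequality $\tau\sum_{m<j}\mathcal N_m\le(1+T)\mathcal N_j$.
\end{proof}

\subsection{Weak error}

Part (i) below strengthens the perturbation bound of \cite[Section~2.5]{HM}: only the covariances are compared, and $\tilde B$ need not be smooth.

\begin{proposition}\label{prop:upper}
The following statements hold.
\begin{enumerate}
\item Let $\tilde B\colon H\to L_2(U;H)$ be Lipschitz, and let $\tilde X$ be the solution with data $(\xi,F,\tilde B)$. Then, for $t\le T$ and with $C$ independent of $\tilde B$,
\[
d_0(X_t,\tilde X_t)\le C\int_0^t\E\|\tilde B\tilde B^*(\tilde X_s)-BB^*(\tilde X_s)\|_{L_1}\dd s .
\]
\item If $\xi\in L^p(\Omega;H)$ with $p>3$, then $\we_n\le C(R\se_n+R^{3-p})$ for all $R\ge1$.
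\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t$ and $\|\phi\|_{(0)}\le1$, and let $\tau=t/j$.

(i): Apply Lemma~\ref{lem:reg}(i) and (ii) to the Euler chain of $(F,\tilde B)$. The integrand is a locally Lipschitz function of the state, with linearly growing Lipschitz constant. So the Riemann sums converge as $j\to\infty$ by Lemma~\ref{lem:apriori}.

(ii): Let $Y$ and $Y^n$ be the Euler chains of $(F,B)$ and $(F,BP_n)$ started at $\xi$, and let $\zeta_m=S_\tau B(Y^n_m)Q_n\Delta W_m$. Changing the sign of $Q_n\Delta W_m$ preserves all laws, so
\[
\E\phi(Y_j)-\E\phi(Y^n_j)=\tfrac12\sum_{m<j}\E\,\delta^2_{\zeta_m}\phi_{j-m-1}(Y^n_{m+1}).
\]
Apply Lemma~\ref{lem:reg}(iii) and, conditionally on $\F_{m\tau}$, the equivalence of Gaussian moments. Distinguishing whether $\|Y^n_m\|\le R$, we bound the $m$-th summand by
\[
C\,\E\big[(1+\|Y^n_m\|)\mathcal N_{j-m-1}(\zeta_m)\big]\le CR\,\E\mathcal N_{j-m-1}(\zeta_m)+C\tau R^{3-p}.
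\]
By orthogonality, $\sum_{m<j}\E\mathcal N_{j-m-1}(\zeta_m)=\gamma_j+\tau\sum_{l<j}\gamma_l$, where $\gamma_l=\E\|\sum_{m<l}S_{(l-m-1)\tau}\zeta_m\|^2$. The discrete version of the identity in the proof of Lemma~\ref{lem:apriori}(iii) gives $\gamma_l\le C\max_m\E\|Y_m-Y^n_m\|^2$. Now let $j\to\infty$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:cutoff}
If $p>2$, $R\ge1$ and $X,Y\in L^p(\Omega;H)$, then
\[
d_1(X,Y)\le CR\,d_0(X,Y)+CR^{2-p}\big(\E\|X\|^p+\E\|Y\|^p\big).
\]
\end{lemma}

\begin{proof}
Let $\|\phi\|_{(1)}\le1$ and $\phi(0)=0$, so that $|\phi(x)|\le(1+\|x\|)\|x\|$. Let $\chi_R(x)=\chi(\|x\|^2/R^2)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Then $\|\chi_R\phi\|_{(0)}\le CR$: use \eqref{eq:product} for increments with $\|z\|\le R$, and $|\chi_R\phi|\le CR^2$ otherwise. Finally, $|(1-\chi_R)\phi|\le CR^{2-p}\|\cdot\|^p$.
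\end{proof}

\begin{proposition}\label{prop:lower}
One has $\se_n\le C\sup_{t\le T}d_1(X_t,X^n_t)$. If $\xi\in L^p(\Omega;H)$ with $p>2$, then $\se_n\le C(R\we_n+R^{2-p})$ for all $R\ge1$.
\end{proposition}

\begin{proof}
Let $\Theta_r(x)=2\langle S_rx,S_rF(x)\rangle+\|S_rB(x)\|_{L_2}^2$. By \eqref{eq:product} and \eqref{eq:cov}, $\|\Theta_r\|_{(1)}\le C$ for $r\le T$. It\^o's formula for the squared norms of the It\^o processes $s\mapsto S_{t-s}X_s$ and $s\mapsto S_{t-s}X^n_s$ yields
\[
\int_0^t\E\|S_{t-s}B(X^n_s)Q_n\|_{L_2}^2\dd s=\E\|X_t\|^2-\E\|X^n_t\|^2-\int_0^t\E\big[\Theta_{t-s}(X_s)-\Theta_{t-s}(X^n_s)\big]\dd s .
\]
The right-hand side is at most $C\sup_sd_1(X_s,X^n_s)$. Conclude with Lemmas~\ref{lem:apriori}(iii) and~\ref{lem:cutoff}.
\end{proof}

\section{Stochastic wave equation}\label{sec:wave}

This section proves Theorem~\ref{thm:wave}. For unbounded $b$, such as $b(r)=r+\sin r$, condition (b) may fail as well. We therefore measure increments in an $L^4$ norm.

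\subsection{Setting}

For $x\in\bH$ let $w_x(t,\cdot)$ be the first component of $S_tx$. This free wave is $2$-periodic in $t$. With $\D=(0,2)\times(0,1)$ one has $\|x\|=\|w_x\|_{L^2(\D)}$, and we set
\[
\|x\|_*=\|w_x\|_{L^4(\D)} .
\]
This norm is admissible in Lemma~\ref{lem:gauss}, and both norms are invariant under $S$.

For a function $a$ on $(0,1)$ let $\tilde a$ be its odd extension to $\T=\R/2\mathbb Z$, and let $\nabla_s\tilde a=\tilde a(\cdot+s)-\tilde a$. By d'Alembert's formula, $w_{Jg}(t,z)=\langle G_t(z,\cdot),g\rangle_U$ with a symmetric kernel $G$, which is $2$-periodic in $t$. For $|t|\le1$, the odd extension of $G_t(z,\cdot)$ is $\frac12\operatorname{sgn}(t)$ times the difference of the indicator functions of the arcs of radius $|t|$ around $z$ and $-z$. In particular,
\begin{equation}\label{eq:green}
G_0=0,\qquad|G|\le\tfrac12,\qquad\|G_t(z,\cdot)-G_{t'}(z',\cdot)\|_U^2\le C(|t-t'|+|z-z'|).
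\end{equation}
Thus $J\colon L^1(0,1)\to\bH$ is bounded, and $e\mapsto J(ge)$ has Hilbert--Schmidt norm at most $\|g\|_U$. So $F$ and $B$ are Lipschitz on $\bH$. If $\gamma$ is predictable and $\Xi=\int_IS_{t-s}J(\gamma_s\dd W_s)$ for an interval $I$, then the Burkholder--Davis--Gundy inequality and $|G|\le\frac12$ give
\begin{equation}\label{eq:point}
\|\Xi\|_{4,*}^2\le C\sup_{(r,z)}\|w_\Xi(r,z)\|_{L^4}^2\le C\int_I\|\gamma_s\|^2_{L^4(\Omega;U)}\dd s .
\end{equation}

Since $\cos(s\Lambda)a=\frac12(\tilde a(\cdot+s)+\tilde a(\cdot-s))$, summation by parts gives
\begin{equation}\label{eq:omega}
\omega_s(a,a'):=\langle a,(1-\cos s\Lambda)a'\rangle_U=\frac14\int_\T\nabla_s\tilde a\,\nabla_s\tilde a' .
\end{equation}
We write $\omega_s(a)=\omega_s(a,a)$. As the average of $1-\cos(j\pi s)$ over $s\in[0,1/N]$ is at least $1-1/\pi$ for $j\ge N$,
\begin{equation}\label{eq:tail}
\|Q_Na\|_U^2\le CN\int_0^{1/N}\omega_s(a)\dd s .
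\end{equation}

\subsection{Uniform bounds on the transition operators}

Let $X^x$ be the solution started at $x$, and let $\cP_t\phi(x)=\E\phi(X^x_t)$.

\begin{lemma}\label{lem:wavereg}
There is $C$ such that $C^{-1}\cP_t\phi$ satisfies \eqref{eq:class} whenever $\|\phi\|_{(q)}\le1$ and $t\le2T$.
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:class} follows from Lemma~\ref{lem:apriori}(i). Let $Z=\frac12(X^{x+z}+X^{x-z})$ and $D=\frac12(X^{x+z}-X^{x-z})$, with first components $\bar u$ and $d$. We have $\|D_t\|_{L^p}\le C\|z\|$ for each $p$. By \eqref{eq:point} and the boundedness of $G$, also $\|d_t(y)-w_z(t,y)\|_{L^4}\le C\|z\|$. Therefore
\[
\int_0^{2T}\E\int_0^1d_t(y)^4\dd y\dd t\le C\|z\|_*^4 .
\]
The process $Z$ starts at $x$ and solves the wave equation with $f(\bar u)+\frac12\delta^2_df(\bar u)$ and $b(\bar u)+\frac12\delta^2_db(\bar u)$ in place of $f(\bar u)$ and $b(\bar u)$. The additional terms are bounded pointwise by $Cd^2$. Gronwall's lemma in $\bH$ gives $\|Z_t-X^x_t\|_{L^2}\le C\|z\|_*^2$. It remains to apply the Cauchy--Schwarz inequality in
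\[
\delta^2_z\cP_t\phi(x)=\E\,\delta^2_{D_t}\phi(Z_t)+2\E[\phi(Z_t)-\phi(X^x_t)].\qedhere
\]
\end{proof}

\subsection{Regularity of the scheme}

In this subsection and the next, $\xi\in\bV$ is deterministic, $K=1+\|\xi\|_\bV$, and constants do not depend on $\xi$.

\begin{lemma}\label{lem:holder}
The field $w=w_{Y_m}$ has a continuous version, and for each $p\ge2$,
\[
\|w(t,y)\|_{L^p}\le C_pK,\qquad\|w(t,y)-w(t',y')\|_{L^p}\le C_pK(|t-t'|+|y-y'|)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $u_j$ be the first component of $Y_j$, and let $g_j=P_NG_{t+t_m-t_j}(y,\cdot)$. Then
\[
w(t,y)=w_{P_N\xi}(t+t_m,y)+\sum_{j<m}\Big(h\langle g_j,f(u_j)\rangle_U+\langle P_n(b(u_j)g_j),W_{t_{j+1}}-W_{t_j}\rangle_U\Big).
\]
The first term satisfies both bounds, by the Cauchy--Schwarz inequality in its sine series. By the Burkholder--Davis--Gundy and Minkowski inequalities, the squared $L^p$ norm of the sum is at most
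\[
C_ph\sum_{j<m}\|g_j\|_U^2\Big(1+\sup_z\|u_j(z)\|_{L^p}^2\Big).
\]
Taking $t=0$ and using Gronwall's lemma gives $\sup_z\|u_j(z)\|_{L^p}\le C_pK$, and hence the first bound. For the second, replace $g_j$ by its increment and use \eqref{eq:green}. Continuity follows from Kolmogorov's criterion.
\end{proof}

We say that a random field $a$ on $\T$ has \emph{size} $A\ge1$ if for all $p\ge2$ and $s\in\R$,
\[
\sup_y\|a(y)\|_{L^p}\le C_pA,\qquad\int_\T\|\nabla_sa(y)\|_{L^p}^2\dd y\le C_pA^2|s| .
\]
Sizes multiply under products, by H\"older's inequality, and are preserved by Lipschitz functions. The odd extensions of $1$ and of $G_t(z,\cdot)$ have size $1$. That of $w_{Y_m}(t,\cdot)$ has size $K$ by Lemma~\ref{lem:holder}. The same is then true for the odd extension of $\theta(w_{Y_m}(t,\cdot))$ when $\theta$ is Lipschitz, since this extension equals $\tilde1\,\theta(\tilde1\,\tilde w_{Y_m}(t,\cdot))$. If $\tilde a$ has size $A$, then \eqref{eq:omega}, \eqref{eq:tail} and Minkowski's inequality give
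\begin{equation}\label{eq:size}
\|\omega_s(a)\|_{L^p}\le C_pA^2|s|,\qquad\big\|\|Q_Na\|_U^2\big\|_{L^p}\le C_pA^2/N .
\end{equation}

\subsection{Weak error}

Let $\delta=h+1/N+1/n$ and $I=[-h/2,h/2]$. We compare one step of the scheme, before the final application of $S_h$, with the exact evolution over $I$.

\begin{proposition}\label{prop:local}
Let $\psi$ satisfy \eqref{eq:class}, and for $x\in\bH$ let
\begin{align*}
\mathcal E(x)&=\E\psi\big(S_{-h/2}X_h^{S_{-h/2}x}\big)-\E\psi(x+\mu_0+\Gamma_0),\\
\mu_0&=hP_NF(x),\qquad\Gamma_0=P_NB(x)P_nW_h .
\end{align*}
Then $\E|\mathcal E(Y_m)|\le CK^{4+2q}h\delta$.
\end{proposition}

\begin{proof}
Write $w_s=w_x(s,\cdot)$, $w=w_0$, $g_s=b(w_s)$ and $g=g_0$.

\emph{Step 1: reduction to Gaussian laws.} Fix $x$, and let $\hat X=(\hat u,\hat v)$ solve the equation on $I$ with $\hat X_{-h/2}=S_{-h/2}x$. Then $S_{-h/2}\hat X_{h/2}=x+\mu_1+\Gamma_1+\mu'+\Xi$, where
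\begin{align*}
\mu_1&=\int_IS_{-s}Jf(w_s)\dd s,&\mu'&=\int_IS_{-s}J\big(f(\hat u_s)-f(w_s)\big)\dd s,\\
\Gamma_1&=\int_IS_{-s}J(g_s\dd W_s),&\Xi&=\int_IS_{-s}J\big((b(\hat u_s)-g_s)\dd W_s\big).
\end{align*}
The operator $\Lambda^{-1}\sin(t\Lambda)$ has norm at most $|t|$ on $U$. By \eqref{eq:green}, its composition with multiplication by $\gamma$ has Hilbert--Schmidt norm at most $C|t|^{1/2}\|\gamma\|_U$. The mild formula therefore gives $\|\hat u_s-w_s\|_{L^4(\Omega;U)}\le Ch(1+\|x\|)$ on $I$. With \eqref{eq:point} we obtain
\[
\|\mu'\|_{L^2}\le Ch^2(1+\|x\|),\quad\|\Xi\|_{4,*}\le Ch^{3/2}(1+\|x\|),\quad\|\Gamma_1\|_{4,*}\le Ch^{1/2}(1+\|x\|).
\]
All these terms have $L^p(\Omega;\bH)$ norms at most $C_p(1+\|x\|)$. By \eqref{eq:class} and Lemma~\ref{lem:gauss}(i), discarding $\mu'$ and $\Xi$ costs at most $Ch^2(1+\|x\|)^{q+2}$. It remains to compare $\mu_1$ with $\mu_0$ and $\Gamma_1$ with $\Gamma_0$, for $x=Y_m$.

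\emph{Step 2: the means.} Since $I$ is symmetric,
\[
\mu_1-\mu_0=\int_I(S_{-s}-\mathrm{Id})Jf(w_s)\dd s+hQ_NJf(w)+\frac12\int_IJ\big(f(w_s)+f(w_{-s})-2f(w)\big)\dd s .
\]
We have $\|(S_{-s}-\mathrm{Id})Ja\|\le|s|\|a\|_U$ and $\|Q_NJa\|\le\|a\|_U/N$. So the first two terms have $L^2$ norm at most $CKh\delta$. For the third, note that $w_s+w_{-s}=2\cos(s\Lambda)w$. Taylor's formula gives, for $\theta\in\{f,b\}$,
\begin{equation}\label{eq:taylor}
\big|\theta(w_s)+\theta(w_{-s})-2\theta(w)+2\theta'(w)(1-\cos s\Lambda)w\big|\le C\sum_\pm(w_{\pm s}-w)^2 .
\end{equation}
Hence, with $k=G_t(z,\cdot)$, the free wave of the last integrand at $(t,z)$ is bounded by
\[
\omega_s(f'(w)k)+\omega_s(w)+C\sum_\pm\|w_{\pm s}-w\|_U^2 .
\]
By \eqref{eq:size} and Lemma~\ref{lem:holder} this has $L^2$ norm at most $CK^2|s|$. Integrating over $\D$ and $I$ gives $\|\mu_1-\mu_0\|_{L^2}\le CK^2h\delta$. Thus replacing $\mu_1$ by $\mu_0$ costs at most $CK^{2+q}h\delta$ in expectation.

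\emph{Step 3: a form dominating the difference of the covariances.} Fix $x$ with continuous $w_x$. For $\ell\in\bH$ let $k_s=J^*S_s\ell$ and $k=k_0$, so that $k_s+k_{-s}=2\cos(s\Lambda)k$. In this step, norms and inner products of functions are those of $U$. We have
\[
\Var\langle\Gamma_1,\ell\rangle-\Var\langle\Gamma_0,\ell\rangle=\int_I\|g_sk_s\|^2\dd s-h\|P_n(gP_Nk)\|^2=\int_IA_s\dd s+hA',
\]
where $A_s=\frac12\sum_\pm\|g_{\pm s}k_{\pm s}\|^2-\|gk\|^2$ and
\[
A'=2\langle Q_N(g^2k),Q_Nk\rangle-\|gQ_Nk\|^2+\|Q_n(gk-gQ_Nk)\|^2 .
\]
Clearly $|A'|\le Cr'$, where
\[
r'=\|Q_N(g^2k)\|^2+\|Q_Nk\|^2+\|gQ_Nk\|^2+\|Q_n(gk)\|^2 .
\]
Let $a_s=g_sk_s-gk$. Then $A_s=\frac12\sum_\pm\|a_{\pm s}\|^2+\langle gk,a_s+a_{-s}\rangle$, and
\[
\langle gk,a_s+a_{-s}\rangle=\langle gk^2,g_s+g_{-s}-2g\rangle-2\omega_s(g^2k,k)+\sum_\pm\langle(g_{\pm s}-g)k,g(k_{\pm s}-k)\rangle .
\]
Let $\beta=b(w)b'(w)$. By \eqref{eq:taylor}, the first term on the right differs from $-2\omega_s(\beta k^2,w)$ by at most $C\sum_\pm\|(1+|g|)(w_{\pm s}-w)k\|^2$. The odd extension of $\beta k^2$ is $\tilde\beta\tilde k^2$, so \eqref{eq:omega} gives
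\[
4\omega_s(\beta k^2,w)=\int_\T\Big(\nabla_s(\tilde\beta\tilde k)\,\tilde k(\cdot+s)+\tilde\beta\tilde k\,\nabla_s\tilde k\Big)\nabla_s\tilde w .
\]
Bounding each product by a sum of two squares yields $|A_s|\le Cr_s$, where
\begin{align*}
r_s={}&\sum_\pm\Big(\|a_{\pm s}\|^2+\|(1+|g|)(w_{\pm s}-w)k\|^2+\|g(k_{\pm s}-k)\|^2\Big)+\omega_s(g^2k)+\omega_s(k)\\
&+\int_\T\Big(\big(\nabla_s(\tilde\beta\tilde k)\big)^2+\big(\tilde k(\cdot+s)\nabla_s\tilde w\big)^2+\big(\tilde\beta\tilde k\,\nabla_s\tilde w\big)^2\Big).
\end{align*}
Thus the difference of the variances is bounded in modulus by $r=C(\int_Ir_s\dd s+hr')$.

\emph{Step 4: the size of this form.} The form $r$ is a sum and integral of squares $\|T_1k_s+T_2k_0\|^2$, with bounded operators $T_1,T_2$ on $U$ taking values in $U$ or $L^2(\T)$. Since $J\colon U\to\bH$ is Hilbert--Schmidt, such a square is the variance of $\langle(S_{-s}JT_1^*+JT_2^*)\mathcal W,\ell\rangle$ for a white noise $\mathcal W$. Use independent white noises for the different squares, taken white also in $s$ for the integrated ones. This gives a centered Gaussian vector $\zeta$ in $\bH$ with $\Var\langle\zeta,\ell\rangle=r$. By construction, $w_\zeta(t,z)$ has variance $r^{t,z}$, the value of $r$ at
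\[
k_s=G_{t-s}(z,\cdot).
\]
Hence $\rho(x):=\|\zeta\|_{4,*}^2=\big(3\int_\D(r^{t,z})^2\dd t\dd z\big)^{1/2}$.

Now let $x=Y_m$ and insert these $k_s$. The odd extensions of $k$, $gk$ and $g^2k$, and the field $\tilde\beta\tilde k$, have size $K^2$. Hence the $L^p$ norms of $\omega_s(g^2k)$, $\omega_s(k)$ and $\int_\T(\nabla_s(\tilde\beta\tilde k))^2$ are at most $C_pK^4|s|$. The remaining terms of $r_s$ satisfy the same bound. This follows from Lemma~\ref{lem:holder}, \eqref{eq:green}, the inequality $|\beta|\le C|g|$ and the identity $a_s=(g_s-g)k_s+g(k_s-k)$. Similarly, \eqref{eq:size} gives $\|r'\|_{L^p}\le C_pK^4(1/N+1/n)$; for the term $\|gQ_Nk\|^2$ use that $k$ is deterministic and $\sup_y\|g(y)\|_{L^{2p}}\le C_pK$. Therefore
\[
\|\rho(Y_m)\|_{L^p}\le C_pK^4h\delta\qquad\text{for all }p\ge2 .
\]
By Lemma~\ref{lem:gauss}(ii), replacing $\Gamma_1$ by $\Gamma_0$ costs at most $C(1+\|x\|+\rho(x)^{1/2})^q\rho(x)$. At $x=Y_m$ the expectation of this is at most $CK^{4+2q}h\delta$.
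\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}(i)]
By conditioning, it suffices to prove the bound $CK^{4+2q}\delta$ for deterministic $\xi$. We treat the time $T$; the argument and the constants are the same at earlier grid times. Let $\|\phi\|_{(q)}\le1$ and
\[
V_m=(\cP_{T-t_m+h/2}\,\phi)\circ S_{-h/2},\qquad\psi_m=V_{m+1}\circ S_h .
\]
By Lemma~\ref{lem:wavereg}, the functions $\psi_m$ satisfy \eqref{eq:class} up to a uniform constant. By the Markov property, $V_m(x)=\E\psi_m(S_{-h/2}X_h^{S_{-h/2}x})$. As $Y_m=P_NY_m$, the difference $\E V_m(Y_m)-\E V_{m+1}(Y_{m+1})$ equals $\E\mathcal E(Y_m)$ with $\psi=\psi_m$. Summing the bounds of Proposition~\ref{prop:local} gives
\[
|V_0(P_N\xi)-\E V_M(Y_M)|\le CK^{4+2q}\delta .
\]
It remains to undo the half step. The vector $X_{h/2}^{S_{-h/2}x}-x$ is the sum of a term with $L^2$ norm at most $Ch(1+\|x\|)$ and a centered term $\Xi$ with $\|\Xi\|_{4,*}\le Ch^{1/2}(1+\|x\|)$. Lemma~\ref{lem:gauss}(i) with $\Gamma=0$, applied to $\phi$ and to $\cP_T\phi$, gives
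\[
|V_M(x)-\phi(x)|+|V_0(x)-\cP_T\phi(x)|\le Ch(1+\|x\|)^{q+2}.
\]
Finally, $|\cP_T\phi(P_N\xi)-\cP_T\phi(\xi)|\le CK^q\|Q_N\xi\|\le CK^{q+1}/N$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:wave}(ii)]
By the Riemann--Lebesgue lemma,
\[
\kappa_j:=\int_0^T\E\|b(u_t)e_j\|_U^2\dd t\longrightarrow\kappa>0\qquad(j\to\infty).
\]

\emph{Step 1: space and noise.} For $L\in\N$ let $\phi_L(x)=(1+\|Q_Lx\|^2)^{1/2}-1$, so that $\|\phi_L\|_{(0)}\le1$. In the mild formula for $Q_LX_T$, the initial value and the drift have $L^4$ norm at most $C/L$. The stochastic integral has second moment $\sum_{j>L}(j\pi)^{-2}\kappa_j$ and fourth moment at most $C/L^2$. As $(1+r)^{1/2}-1\ge r/2-r^2/8$ for $r\geq0$, we get $\E\phi_L(X_T)\ge c/L$ for all large $L$.

On the other hand, $\phi_L(Y_M)=0$ if $L\ge N$. Moreover, $\|Q_LB(x)P_n\|_{L_2}^2\le Cn(1+\|x\|^2)/L^2$, which gives $\E\phi_L(Y_M)\le Cn/L^2$. If $\min\{N,n\}<\infty$, take $L=A\min\{N,n\}$ with a large fixed integer $A$. This proves $\ee_0\ge c(1/N+1/n)$.

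\emph{Step 2: time.} For $j\in\N$, $\lambda=j\pi$ and $x=(u,v)$ let
\[
\alpha(x)=\langle u,e_j\rangle,\quad\beta(x)=\lambda^{-1}\langle v,e_j\rangle,\quad\theta(x)=\langle f(u),e_j\rangle,\quad\sigma(x)=\|b(u)e_j\|_U .
\]
The mild formula bounds $\|\lambda\beta(X_s)\|_{L^2}$ uniformly in $j$ and $s$. Also, $\int_0^T\E\theta(X_s)^2\dd s\to0$ as $j\to\infty$, by Bessel's inequality. We may therefore fix $j$ such that
\begin{equation}\label{eq:choice}
\int_0^T\E\big[(2\lambda\beta\theta+\sigma^2)(X_s)\big]\dd s>0 .
\end{equation}
By Step~1 we may assume $N\ge j$. The functions $\alpha^2,\alpha\beta,\beta^2,\alpha\theta$ have finite $\|\cdot\|_{(1)}$ norm. For $\Psi\in\{\alpha^2,\alpha\beta\}$ and $l\le M$ let
\[
\mathcal D^Y_l(\Psi)=\sum_{m<l}\E\big[\Psi(S_{-h}Y_{m+1})-\Psi(Y_m)\big],
\]
and define $\mathcal D^X_l$ in the same way from $(X_{t_m})$. Since $S_{-h}$ rotates $(\alpha,\beta)$ by the angle $\lambda h$, we have $\|\Psi\circ S_{-h}-\Psi\|_{(1)}\le Ch$. Telescoping gives
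\[
|\mathcal D^X_l(\Psi)-\mathcal D^Y_l(\Psi)|\le C\ee_1 .
\]
The vectors $S_{-h}Y_{m+1}$ and $Y_m$ have the same first component, so
\[
\mathcal D^Y_l(\alpha^2)=0,\qquad\mathcal D^Y_l(\alpha\beta)=\frac h\lambda\sum_{m<l}\E[(\alpha\theta)(Y_m)] .
\]
For the exact solution, let $\tau=s-t_m\in[0,h]$. The pair $(\alpha,\beta)(S_{-\tau}X_s)$ has differential
\[
\lambda^{-1}(-\sin\lambda\tau,\cos\lambda\tau)\big(\theta(X_s)\dd s+\langle b(u_s)e_j,\mathrm dW_s\rangle\big).
\]
It\^o's formula gives
\begin{align*}
\tfrac{\mathrm d}{\mathrm ds}\E\big[\alpha^2(S_{-\tau}X_s)\big]&=-2\tau\,\E[(\alpha\theta)(X_s)]+O(h^2),\\
\tfrac{\mathrm d}{\mathrm ds}\E\big[(\alpha\beta)(S_{-\tau}X_s)\big]&=\tfrac1\lambda\E[(\alpha\theta)(X_s)]-\tfrac\tau\lambda\E\big[(2\lambda\beta\theta+\sigma^2)(X_s)\big]+O(h^2).
\end{align*}
The expectations on the right are continuous in $s$. On integrating, we may therefore replace $\tau$ by $h/2$, at a total cost $o(h)$ which is uniform in $l$.

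If $s\mapsto\E[(\alpha\theta)(X_s)]$ does not vanish identically, the first formula gives $\max_l|\mathcal D^X_l(\alpha^2)|\ge ch$ for small $h$. If it does vanish, then $|\mathcal D^Y_M(\alpha\beta)|\le C\ee_1$, while the second formula and \eqref{eq:choice} give $|\mathcal D^X_M(\alpha\beta)|\ge ch$ for small $h$. In both cases $\ee_1\ge ch$. Together with Step~1 this proves the bound on $\ee_1$. The last claim follows from Lemma~\ref{lem:cutoff} with $R=Ah^{-1/(p-2)}$ and $A$ large.
\end{proof}

\end{document}
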